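# Tidal forces on infalling geodesics in collapsing dust: a sharp criterion for a strong singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tidal deformation along the causal geodesics that fall into the singularity of a collapsing dust cloud. The cloud is a Lemaître-Tolman-Bondi (LTB) solution or a quasi-spherical Szekeres solution, which need have no symmetry. No series expansion of the density or velocity profile is assumed. At the centre, the outcome is decided by one integral $\Phi$ of the data, which measures the central Newtonian potential when the singularity forms. If $\Phi=\infty$, every geodesic ending there is Tipler strong. If $\Phi<\infty$, only the central world line is strong, all other geodesics ending there suffer finite deformation, and the singularity is locally visible. Away from the centre we find the exact deformation exponents wherever the collapse time increases outward at a nonzero rate. For LTB collapse this completes the classification of infalling causal geodesics by deformational strength.

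**Key words:** gravitational collapse, naked singularity, Jacobi field, Szekeres spacetime.

## I. INTRODUCTION

A collapsing dust cloud ends in a singularity, which may be hidden [1] or visible [2,3]. Whether that singularity destroys what falls into it is decided by the geodesic deviation equation. In a parallel frame orthogonal to a geodesic with affine parameter $\lambda$, it reads

$$\frac{d^2\eta}{d\lambda^2}=K\eta ,\tag{1}$$

where $\eta$ is a Jacobi field and $K$ is the tidal matrix. Tipler called a singularity strong if it crushes volume elements to zero [4,5]. Nolan [6] and Ori [7] extended the notion to include unbounded stretching.

Joshi, Dey, Joshi and Tank [8] solved Eq. (1) along the dust lines of marginally bound LTB collapse. For the mass functions $F_0r^3$ and $F_0r^3-F_3r^6$ they concluded that the singularity is strong in Ori's sense. Strength, however, depends on the geodesic.

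Along radial null geodesics from the centre, the strong focusing condition fails for generic smooth data [9] and holds when the inhomogeneity starts at third order [3]. Ingoing radial rays behave in the same way [11]. The central world line is always strong [10]. Nolan [12] showed that non-radial geodesics reaching zero area radius are deformationally strong. For radial ones he obtained conditions on the curvature along the geodesic. He also asked whether a non-radial geodesic can fall into the point from which a naked singularity emits; emerging non-radial geodesics are studied in [13]. In the Szekeres solutions [14], strength has been tested along particular geodesics [15,16], and recent work on dust collapse still uses the Ricci term along an outgoing radial ray [17]. Deshingkar and Joshi [18] regarded a test of all geodesics as impracticable.

Here we carry out that test for infalling geodesics. Let $t_s(r)$ be the collapse time of the shell $r$, and put $t_0=t_s(0)$ and $\Delta=t_s-t_0$. With $F$ the mass function and $R$ the area radius, define

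$$\Phi=\int_0\frac{F'(r)\,dr}{R(t_0,r)},\qquad\text{so that}\qquad \Phi<\infty\iff\int_0\frac{r\,dr}{\Delta(r)^{2/3}}<\infty .\tag{2}$$

Only convergence at $r=0$ matters, and $\Phi=\infty$ if $\Delta$ vanishes near the centre. Our main result is that **the singularity is deformationally strong along every infalling timelike geodesic if and only if $\Phi=\infty$.** This holds for LTB clouds, and for Szekeres clouds with $t_s'>0$ for $r>0$, under the regularity assumptions stated below.

Section II describes the metrics and the visibility of the singularity. Section III treats the tidal force at the centre and away from it, and compares the results with earlier work. Section IV concludes. We set $G=c=1$, absorb $8\pi$ into the density, and use the signature $(-,+,+,+)$. From now on $c$ and $C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

## II. LEMAÎTRE-TOLMAN-BONDI AND SZEKERES METRICS

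The quasi-spherical Szekeres metric is [14,19]

$$ds^2=-dt^2+N^2dr^2+\frac{R^2|dz|^2}{\mathcal E^2},\qquad N=\frac{R'+R\delta}{s},\qquad s=\sqrt{1+f(r)} .\tag{3}$$

Here $z\in\mathbb R^2$, $\mathcal E=(A^2+|z-B|^2)/2A$ with $A(r)>0$ and $B(r)\in\mathbb R^2$, and $\delta=-\mathcal E'/\mathcal E$. For each $r$, $|dz|^2/\mathcal E^2$ is a unit round metric. On this sphere $\delta$ is a dipole of amplitude $D=(A'^2+|B'|^2)^{1/2}/A$, so $\delta$ and its gradient are bounded by $D$. The LTB metric is the case $D=0$. The field equations give

$$\dot R^2=\frac{F(r)}R+f(r),\qquad \rho=\frac{F'+3F\delta}{R^2(R'+R\delta)} .\tag{4}$$

We consider the region $t_i\le t<t_s(r)$, $0\le r<r_b$, under two assumptions.

* **Regular centre.** $F=r^3M(r)$ and $f=r^2b(r)$, with $M>0$ and $1+f>0$. All free functions are smooth for $r>0$. The functions $M,b,t_s$ are $C^1$ up to $r=0$, and $D$ is bounded there.
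* **Positive density and no shell crossing.** $N>0$ and $t_s'\ge0$, and $F'>3FD$ for $r>0$.

### A. Behaviour near the singularity

Put $\sigma=t_s(r)-t$ and $a=R/r$. For small $\sigma$, Eq. (4) gives $\sigma=a^{3/2}\int_0^1\xi^{1/2}(M+ba\xi)^{-1/2}d\xi$. By the implicit function theorem,

$$R=(9F/4)^{1/3}\sigma^{2/3}\left[1+\sigma^{2/3}\chi(\sigma^{2/3},M,b)\right]\tag{5}$$

with $\chi$ smooth. Define $S=-\dot R$, $H_\perp=\dot R/R$, $H_\parallel=\dot N/N$ and $Z=sN/R$. Uniformly on compact ranges of $r$, Eq. (5) yields

$$H_\perp=-\frac{2}{3\sigma}\left[1+O(\sigma^{2/3})\right],\qquad \frac F{R^3}=\frac4{9\sigma^2}\left[1+O(\sigma^{2/3})\right],\tag{6}$$

$$Z=\frac{F'+3F\delta}{3F}+t_s'|H_\perp|+O(\sigma^{2/3}),\tag{7}$$

$$Z(H_\parallel-H_\perp)=H_\perp'=\frac{2t_s'}{3\sigma^2}\left[1+O(\sigma^{2/3})\right]+O(\sigma^{-1/3}).\tag{8}$$

In particular $N\ge c\sigma^{2/3}$. When $r$ and $\sigma$ are both small,

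$$\frac1{2r}\le Z\le\frac Cr+\frac{Ct_s'}\sigma,\qquad R'=sN[1+O(r)],\qquad S\asymp r\sigma^{-1/3}\asymp\sqrt{F/R},\tag{9}$$

and $F'+3F\delta=F'[1+O(r)]\asymp r^2$. Also $R(t_0,r)\asymp r\Delta^{2/3}$, which gives the equivalence in Eq. (2).

We call a future-inextendible causal geodesic *infalling* if it stays in a compact range of $r$. Along it $t$ increases to a limit $t_*$, and we write $u=t_*-t$. Let $r_-$ be the least radius with $t_s\ge t_*$. Then $\liminf r\ge r_-$. For $r\ge r_-$ we have $\sigma\ge u$, so $|dr/dt|\le1/N\le Cu^{-2/3}$, which is integrable. Hence $r$ has a limit $r_*$, and inextendibility forces $t_*=t_s(r_*)$. We say that the geodesic *ends at* $r_*$.

### B. Visibility of singularity

The centre is *locally visible* if a future-directed causal curve emerges from $(t_0,0)$. A barrier argument of the usual kind [2] shows that this happens whenever $r^3/\Delta\to0$.

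Fix a small $r_1$ and follow the null curve $z=\text{const}$, $dt/dr=N$, from a point $(t_0,r_k)$ with $r_k<r_1$. As long as $t\le t_0+\Delta/2$ and $r\le r_1$, Eq. (9) makes $S$ small, so $dR/dt=R'/N-S\ge1/2$. Therefore

$$t-t_0\le2R\le Cr\Delta^{2/3}<\Delta/2,$$

and the curve reaches $r_1$. As $r_k\to0$ these curves converge monotonically to a null curve with $t_0\le t\le t_0+\Delta/2$ on $(0,r_1]$. This curve emerges from the centre.

Since $\Delta$ is nondecreasing, $\int_0^r\xi\,\Delta(\xi)^{-2/3}d\xi\ge\frac12(r^3/\Delta)^{2/3}$. Thus **$\Phi<\infty$ implies that the centre is locally visible.**

## III. TIDAL FORCE IN THE GRAVITATIONAL COLLAPSE

Let $e_0=\partial_t$ and $e_1=N^{-1}\partial_r$. Write the tangent of a causal geodesic $\gamma$ as $U=Ee_0+pe_1+\mathbf q$, with $\mathbf q$ tangent to the spheres and $q=|\mathbf q|$. Then $E^2=\varepsilon+p^2+q^2$, where $\varepsilon=1$ for timelike and $\varepsilon=0$ for null geodesics.

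Put $\kappa=s/R$, and let $\mathbf a$ be minus the gradient of $\ln N$ along the spheres, so that $|\mathbf a|\le D/(sN)$. The connection of (3) gives

$$\nabla_Ue_0=H_\parallel pe_1+H_\perp\mathbf q,\qquad \nabla_Ue_1=H_\parallel pe_0+p\mathbf a+\kappa\mathbf q .\tag{10}$$

With $\nabla^\perp$ denoting the part of $\nabla$ tangent to the spheres, the geodesic equations are

$$\begin{aligned}
dE/d\lambda&=-H_\parallel p^2-H_\perp q^2,\\
dp/d\lambda&=-H_\parallel Ep+p\,\mathbf a\cdot\mathbf q+\kappa q^2,\\
\nabla_U^\perp\mathbf q&=-(EH_\perp+p\kappa)\mathbf q-p^2\mathbf a .
\end{aligned}\tag{11}$$

On a dust line, $K=\mathrm{diag}(\ddot N/N,\ddot R/R,\ddot R/R)$, where $\ddot N/N=F/R^3-\rho/2$ and $\ddot R/R=-F/2R^3$. The Weyl tensor is purely electric [19], so it is determined by $W=F/R^3-\rho/3$ and is invariant under boosts along $e_1$.

For $q\neq0$, put $e_3=\mathbf q/q$ and $\Gamma=(\varepsilon+q^2)^{1/2}$, and let $e_2$ complete the frame. Following Marck [20], we use the orthonormal vectors $\mathbf n=(pe_0+Ee_1)/\Gamma$, $e_2$ and, in the timelike case, $\mathbf m=(qU+e_3)/\Gamma$. The Weyl and Ricci parts of $K$ are then

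$$K_{\rm W}=\tfrac12W\,\mathrm{diag}\left(2\varepsilon+3q^2,\,-\varepsilon-3q^2,\,-\varepsilon\right),\tag{12}$$

$$K_{\rm R}=-\tfrac12\rho\left[(E^2-\tfrac23\varepsilon)\,\mathbb 1-\varepsilon\,\mathbf e\otimes\mathbf e\right],\qquad \mathbf e=e_0-EU.\tag{13}$$

The last entry of (12) is absent for null geodesics. Including $q=0$ by continuity, we have

$$\|K\|\le C\left[|W|(\varepsilon+q^2)+\rho E^2\right],\qquad \mathrm{Ric}(U,U)=\rho\left(E^2-\tfrac12\varepsilon\right)\ge\rho p^2 .\tag{14}$$

Our main tool is an identity for $w=ES+Ps$, where $P=-p$. Differentiating Eq. (4) and the definition of $N$ gives

$$\frac{dS}{d\lambda}=\frac{EF}{2R^2}+PsH_\parallel+\frac{PS\delta}N,\qquad -SH_\parallel-\frac{s'}N=\frac{\rho R}2-\frac F{2R^2}+\frac{f\delta}{sN}.$$

Combining these with Eq. (11), the terms $EPsH_\parallel$ cancel and we obtain

$$\frac{dw}{d\lambda}=\frac{\rho RP^2}2+\frac{\varepsilon F}{2R^2}+\frac{q^2}R\Big(\frac{3F}{2R}-1\Big)+\frac{P\delta}N\Big(\frac{Pf}s+ES\Big)+sP\,\mathbf a\cdot\mathbf q .\tag{15}$$

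### A. Deformationally strong singularities

Let $\tau$ be the affine distance remaining to the singularity. Let $\ell=3$ for timelike and $\ell=2$ for null geodesics.

**Definition.** The geodesic is *Tipler strong* if the volume $V$ spanned by any $\ell$ independent vorticity-free Jacobi fields has $\liminf|V|=0$ [4]. It is *deformationally strong* if it is Tipler strong or carries an unbounded Jacobi field [7]. We call it *tidally regular* if $\int_0\tau\|K\|\,d\tau<\infty$.

We use four standard facts.

**(a)** Suppose $K=\tau^{-2}\mathrm{diag}(k_i)+K_1$ in a parallel frame $\hat e_i$, with constants $k_i>-1/4$ and $\int_0\tau\|K_1\|d\tau<\infty$. In the variable $-\ln\tau$, Eq. (1) is a constant diagonalizable system for $(\eta,\tau\,d\eta/d\tau)$ plus an integrable perturbation. Levinson's theorem [21] gives such a system a basis of solutions asymptotic to the unperturbed ones. These are

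$$\tau^{\alpha_i^\pm}[\hat e_i+o(1)],\qquad \alpha_i^\pm=\tfrac12\pm\sqrt{\tfrac14+k_i}.$$

We call the $\alpha_i^-$ the *deformation exponents*. Every volume is $O(\tau^{\sum\alpha_i^-})$.

**(b)** A tidally regular geodesic is not deformationally strong. By (a) with $k_i=0$, all its Jacobi fields have finite limits. Choose $\tau_1$ with $\int_0^{\tau_1}\tau\|K\|d\tau<1/2$. The Jacobi matrix $\mathcal A(\tau)=(\tau_1-\tau)\mathbb 1+\int_\tau^{\tau_1}(\xi-\tau)K\mathcal A\,d\xi$ then obeys $\|\mathcal A(0)-\tau_1\mathbb 1\|<\tau_1$. So its limiting volume is nonzero.

**(c)** If $\int_0\tau\,\mathrm{Ric}(U,U)\,d\tau=\infty$, the geodesic is Tipler strong [5]. Otherwise some $Y=|V|^{1/\ell}$ would be bounded below near the end. Raychaudhuri's equation gives $Y_{\tau\tau}\le-\mathrm{Ric}(U,U)Y/\ell$. But a positive concave function has $\int_0\tau|Y_{\tau\tau}|d\tau<\infty$, a contradiction.

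**(d)** On a radial LTB geodesic, $w=-dR/d\lambda$, and Eqs. (12), (13) and (15) give

$$R_{\lambda\lambda}=-\frac{\rho Rp^2}2-\frac{\varepsilon F}{2R^2},\qquad K=\mathrm{diag}\Big(\frac F{R^3}-\frac\rho2,\ \frac{R_{\lambda\lambda}}R,\ \frac{R_{\lambda\lambda}}R\Big).\tag{16}$$

The first entry is absent for null geodesics. Suppose the positive concave function $R$ tends to zero at one end. That end is then at finite affine distance, and $|R_\lambda|\to v\in(0,\infty]$. The transverse Jacobi fields are spanned by $R$ and $R\int R^{-2}d\lambda$, and the modulus of the latter tends to $1/v$ [12]. If $v=\infty$, they all tend to zero. If $v<\infty$, then $R\asymp\tau$, and a null geodesic is tidally regular.

### B. Tidal force effect at the centre

On the central world line the curvature is given by its limit as $r\to0$. This gives $K=-\frac29\tau^{-2}[1+O(\tau^{2/3})]\mathbb 1$, with exponents $(\frac13,\frac13,\frac13)$, in agreement with [10].

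Let $\gamma$ be any other geodesic ending at $r_*=0$. We work on a final segment, where $r$ and $\sigma=\Delta+u$ are small. From $|dr/dt|\le Cu^{-2/3}$ we get $r^3\le Cu\le C\sigma$. Equations (8) and (9) then give

$$S\le C,\qquad F/R\le C,\qquad H_\parallel-H_\perp\ge-C_1,\qquad |\mathbf a|/\kappa\le C_2r,\tag{17}$$

with $C_2=0$ for LTB.

*Step 1: the motion is inward.* At a zero of $p$ we have $dp/d\lambda=\kappa q^2$. This is positive unless $\gamma$ is a dust line. So $r$ could never decrease once $p\ge0$. Hence $P>0$ on the final segment, and $d\lambda=N|dr|/P$.

*Step 2: the motion becomes normal to the spheres.* For $y=q/P>0$, Eq. (11) gives

$$\frac{dy}{d\lambda}=E(H_\parallel-H_\perp)y+P(1+y^2)(\kappa y-\mathbf a\cdot e_3).$$

Since $P\kappa\,d\lambda=Z|dr|$, it follows that

$$dy\ge-C_1y\,dt+(1+y^2)(y-C_2r)Z\,|dr| .\tag{18}$$

Suppose $y(t_1)>4C_2r(t_1)$ at a time $t_1$ with $e^{C_1(t_0-t_1)}\le2$. Put $\tilde y=ye^{C_1(t-t_1)}$. This is nondecreasing while $y\ge2C_2r$. That inequality persists, because $y\ge y(t_1)/2$ and $r$ decreases.

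Equation (18) now gives $d\tilde y\ge\tilde y^3|dr|/(16r)$. Then $\tilde y^{-2}$ reaches zero at a positive value of $r$, which is impossible. Therefore

$$q\le CrP,\qquad\text{and } q=0\text{ for LTB}.\tag{19}$$

*Step 3: the limit of $w$.* By Eq. (9), $-dR/d\lambda=w[1+O(r)]$, and by Eq. (4),

$$\rho RP^2d\lambda=[1+O(r)]\frac{P|dF|}{sR}.$$

Since $P\le Cw$, Eqs. (17) and (19) bound the last three terms of Eq. (15), multiplied by $d\lambda$, by $Cw(1+r^2Z)|dr|$. Thus

$$d\ln w=[1+O(r)]\left(\frac{P\,|dF|}{2swR}+\frac{\varepsilon F\,|dR|}{2w^2R^2}\right)+O(1+r^2Z)\,|dr| .\tag{20}$$

The last term is integrable. Indeed $\sigma\ge c(\Delta+r^3)$, so $Z\le C/r+C[\ln(\Delta+r^3)]'$. An integration by parts shows that $\int_0r^2\,d\ln(\Delta+r^3)$ is finite, because $3\ln r\le\ln(\Delta+r^3)\le C$.

The other terms of (20) are nonnegative. Hence $w\ge c$ and $w\to v\in(0,\infty]$. In particular $\gamma$ has finite affine length.

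*Step 4: $v$ is finite exactly when $\Phi$ is.* Define

$$I=\int_\gamma\frac{|dF|}R,\qquad J=\int_\gamma\frac{F|dR|}{R^2}.$$

Along $\gamma$,

$$\frac{F|dR|}{R^2}=d\Big(\frac FR\Big)+\frac{|dF|}R .\tag{21}$$

As $F/R$ is bounded, $I$ and $J$ converge or diverge together. If they converge, Eq. (20) gives $v<\infty$.

Conversely, let $v<\infty$. For timelike $\gamma$, Eq. (20) gives $J<\infty$. For null $\gamma$ we have $P\asymp w$, and it gives $I<\infty$. So $v<\infty$ if and only if $I<\infty$.

Since $t<t_0$ on $\gamma$, we have $R\ge R(t_0,r)$. Hence $\Phi<\infty$ implies $I<\infty$.

Now suppose $I<\infty$. Along $\gamma$, $R$ is an increasing function of $r$, so $F/R\le\int_0^rdF/R\to0$, and thus $S\to0$. Also $E\le1+Cw$ is bounded. It follows that $P\to v$, that $|dR/dt|\ge c$, and that $R\ge cu$. Therefore

$$u/\sigma\le CR/\sigma\le CS\to0 .$$

So $\Delta/\sigma\to1$ and $R\asymp R(t_0,r)$ along $\gamma$, which gives $\Phi<\infty$.

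*Step 5: $\Phi<\infty$ gives regularity.* Here $E$ is bounded, $P\asymp1$ and $R\asymp\tau$. By Eq. (14),

$$\int_0\tau\|K\|\,d\tau\le C\int_0\Big(\frac F{R^2}+\rho RP^2\Big)d\tau\le C(J+I)<\infty .$$

*Step 6: $\Phi=\infty$ gives strength.* Here $I=\infty$ and $w\to\infty$. Since $S$ is bounded, $P\asymp w$. We also have $|dR|\ge R'|dr|\ge cRZ|dr|$ and $|dF|/R\le C|dr|/r\le CZ|dr|$.

Every term of Eq. (20) is therefore at most $C|dR|/R$. So $w$ changes by a bounded factor while $R$ halves, and $\tau\ge cR/w$. Hence

$$\int_0\tau\,\mathrm{Ric}(U,U)\,d\tau\ge c\int\frac{\rho RP^2}w\,d\lambda\ge cI=\infty ,$$

and fact (c) applies.

*Step 7: no stretching in LTB collapse.* Only $\Phi=\infty$ needs attention. The transverse Jacobi fields tend to zero by fact (d). For timelike $\gamma$, concavity gives $\tau\le R/w$, so the longitudinal entry of Eq. (16) satisfies

$$\int_0\tau|K_{11}|\,d\tau\le C\int w^{-2}\Big(\frac{F|dR|}{R^2}+\frac{|dF|}R\Big).$$

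By Eq. (20), $|dF|/R\le C\,d\ln w$, so the second part converges. The first then converges by Eq. (21), since $w^{-2}$ is monotone and $F/R$ is bounded. The longitudinal Jacobi fields thus have finite limits.

*Step 8: such geodesics exist.* For LTB see also [10]. Fix $t_1<t_0$ close to $t_0$, and points $(t_k,r_k)\to(t_0,0)$ with $0<r_k^3\le t_0-t_k$. From each, follow to the past the geodesic with $q=0$ and inward speed $\beta=P/E\in[0,1]$. The arguments of Steps 1 and 2 give $P\ge0$, $r^3\le Cu$ and $q\le CrP$ on $[t_1,t_k]$.

A null geodesic with these bounds has $|dr/dt|\ge1/(2N)$, so $r(t_1)\ge r_2$ for some $r_2>0$ independent of $k$. For $\beta=0$ we have $r(t_1)=r_k$. By continuity, any given $r_1\in(0,r_2)$ equals $r(t_1)$ for some $\beta_k$ when $k$ is large. Normalize $E(t_1)=1$ and take a subsequence whose data at $t_1$ converge.

The limit obeys $r^3\le Cu$, so it is not a dust line. On each $[t_1,t']$ with $t'<t_0$, Eq. (11) bounds $|d\ln P/dt|$ and $|d\ln E/dt|$ uniformly in $k$. The approximating geodesics therefore have $|dr/dt|\ge c(t')$, and the limit cannot reach $r=0$ before $t_0$. It ends at the centre, and it is timelike because $r_1<r_2$. Taking $\beta=1$ instead gives a null geodesic.

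We have proved the following.

**Theorem 1.** *Besides the central world line, which is Tipler strong, a continuum of timelike geodesics and at least one null geodesic end at the centre. Let $\gamma$ be any causal geodesic ending there, other than the central world line.*

1. *If $\Phi<\infty$, then $\gamma$ is tidally regular, and the centre is locally visible.*
2. *If $\Phi=\infty$, then $\gamma$ is Tipler strong.*
3. *In LTB collapse, $\gamma$ is radial and all its Jacobi fields are bounded.*

The same integral governs emitted light in LTB collapse. Near the start of an emerging radial null geodesic, $dR/d\lambda=E(s-S)>0$, and Eq. (16) gives

$$d\ln\frac{dR}{d\lambda}=-\frac{dF}{2sR(s-S)} .$$

Here $R\le R(t_0,r)$, so $v<\infty$ forces $\Phi<\infty$. Conversely, if $\Phi<\infty$, the ray of Sec. II B has $s-S\ge1/2$ and $R\asymp R(t_0,r)$, so $v<\infty$. By fact (d), **an LTB centre emits a tidally regular radial null geodesic if and only if $\Phi<\infty$.**

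### C. Tidal force effect away from the centre

Let $\gamma$ end at $r_*>0$. By Eq. (7), $t_s'/N=O(\sigma^{1/3})$. Hence $d\sigma/dt=-1+O(\sigma^{1/3})$ and $\sigma=u[1+O(u^{1/3})]$.

Suppose first that $t_s'(r_*)>0$. Then $1/N$ and $|\mathbf a|$ are $O(u^{1/3})$, and $\rho=O(1/u)$. Up to factors $1+O(u^{1/3})$,

$$R\propto u^{2/3},\qquad H_\parallel=\frac1{3u},\qquad H_\perp=-\frac2{3u},\qquad W=\frac4{9u^2}.\tag{22}$$

Equation (11) gives $\nabla^\perp_U(R\mathbf q)=-(p\delta/N)R\mathbf q-Rp^2\mathbf a$. Put $L=Rq$, which in LTB collapse is the conserved angular momentum, and $\Pi=u^{-1/3}p$. Using $|p|,q\le E$, we find

$$\Big|\frac{dL}{dt}\Big|\le Cu^{1/3}L+Cu^{4/3}|\Pi|,\qquad \Big|\frac{d\Pi}{dt}\Big|\le Cu^{-2/3}|\Pi|+Cu^{-5/3}L .\tag{23}$$

The quantity $X=L+u|\Pi|$ obeys $dX/dt\le Cu^{-2/3}X$, so it is bounded. Equation (23) then gives $\Pi=O(u^{-2/3})$ and $L=L_*+O(u^{4/3})$ for some $L_*\ge0$.

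*Case I: $L_*>0$.* Here $q\asymp u^{-2/3}$, $p=O(u^{-1/3})$ and $E=q[1+O(u^{2/3})]$. Integrating $d\lambda=dt/E$ gives

$$\tau=\frac{3u}{5q}\left[1+O(u^{1/3})\right]\asymp u^{5/3}.$$

Thus $Wq^2=\frac4{25}\tau^{-2}[1+O(\tau^{1/5})]$, while $W$ and $\rho E^2$ are $O(\tau^{-7/5})$. Equations (12) and (13) become

$$K=\tau^{-2}\left[\mathrm{diag}\left(\tfrac6{25},-\tfrac6{25},0\right)+O(\tau^{1/5})\right].\tag{24}$$

By Eqs. (10) and (11), the frame rotates at the rates

$$g(\nabla_U\mathbf n,e_2)=\frac{Epa_2}\Gamma,\qquad g(\nabla_Ue_2,\mathbf m)=\frac{p^2a_2}{q\Gamma},\qquad g(\nabla_U\mathbf n,\mathbf m)=\frac{(pH_\perp+E\kappa)q+Epa_3}{\Gamma^2}.$$

Only the first occurs for null geodesics. All are $O(\tau^{-2/5})$, so the frame lies within $O(\tau^{3/5})$ of a parallel one. Equation (24) therefore holds in that parallel frame, and fact (a) applies.

*Case II: $L_*=0$.* Now $u^{-5/3}L$ is integrable, so $\Pi$ is bounded. Thus $p=O(u^{1/3})$ and $q=O(u^{2/3})$.

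Let $\gamma$ be timelike. Then $\tau=u[1+O(u^{2/3})]$. Transport $e_2,e_3$ by $\nabla^\perp$. By Eq. (10), the derivatives of the comoving frame along $\gamma$ are $O(u^{-2/3})$. That frame is therefore within $O(u^{1/3})$ of a parallel frame with time leg $U$. All curvature components are $O(u^{-2})$, so

$$K=\tau^{-2}\left[\mathrm{diag}\left(\tfrac49,-\tfrac29,-\tfrac29\right)+O(\tau^{1/3})\right].\tag{25}$$

Let $\gamma$ be null. Since $H_\perp<H_\parallel$, Eq. (11) gives $d\ln E/dt\ge-H_\parallel$. Hence $E\asymp u^{1/3}$ and $\tau\asymp u^{2/3}$. Equation (14) gives $\|K\|=O(\tau^{-1})$, so $\gamma$ is tidally regular.

**Theorem 2.** *Let a causal geodesic end at $r_*>0$ with $t_s'(r_*)>0$. Then $Rq$ has a finite limit $L_*$, and the tidal deformation is as follows.*

| Geodesic | Deformation exponents | Volume or area | Strength |
|---|---|---|---|
| timelike, $L_*>0$ | $(-\frac15,\frac25,0)$ | $O(\tau^{1/5})$ | Tipler strong |
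| timelike, $L_*=0$ | $(-\frac13,\frac13,\frac13)$ | $O(\tau^{1/3})$ | Tipler strong |
| null, $L_*>0$ | $(-\frac15,\frac25)$ | $O(\tau^{1/5})$ | Tipler strong |
| null, $L_*=0$ | $(0,0)$ | finite | tidally regular |

The second row contains the comoving result of [8]. The timelike exponents agree with those known for the Schwarzschild singularity [22]. Neither the dust nor the loss of symmetry changes them.

It remains to treat shells with $t_s'(r_*)=0$, which we do for LTB collapse.

If $L\ne0$, then $d\lambda\le R\,dt/L$, so the affine length is finite. Rotations of the orbital plane give two independent Jacobi fields, $R\cos\varphi\,e_2$ and $R\sin\varphi\,e_2$, where $\varphi$ is the orbital angle. So the $e_2$ component of every Jacobi field tends to zero, as in [12].

If $\gamma$ is radial and timelike, Eq. (16) gives $w\,dw\ge F|dR|/2R^2$. Thus $v=\infty$, and fact (d) gives the same conclusion. In both cases, either some Jacobi field is unbounded or every volume tends to zero.

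If $\gamma$ is radial and null, then $w\asymp ES$, and Eq. (16) gives $d\ln w\asymp u^{-1/3}|dx|$, where $x=r-r_*$. Also

$$|dx/dt|=1/N,\qquad N\asymp u^{2/3}+t_s'u^{-1/3}.$$

Since $t_s'\ge0$, we have $t_s''(r_*)=0$ and $t_s'''(r_*)\ge0$.

* If $t_s'''(r_*)>0$, then $t_s'\asymp x^2$ and $|x|^3\le Cu^{4/3}$. So $d\ln w\le C|x|^{-3/4}|dx|$ and $v<\infty$.
* If $t_s'''(r_*)=0$, then $t_s'=O(|x|^3)=O(u)$ and $N\asymp u^{2/3}$. So $d\ln w\asymp dt/u$ and $v=\infty$.

**Theorem 3.** *In LTB collapse, a causal geodesic ending at $r_*>0$ with $t_s'(r_*)=0$ is deformationally strong, unless it is radial and null and $t_s'''(r_*)>0$. In that case it is tidally regular.*

Theorems 1–3 together prove the main result stated in Sec. I.

### D. Comparative study of density profiles

For marginally bound data with $R(0,r)=r$, the collapse time is $t_s=\frac23M^{-1/2}$.

**The models of [8].** The homogeneous model has $\Delta=0$, and the inhomogeneous one has $\Delta\asymp r^3$. Both have $\Phi=\infty$. They are therefore deformationally strong along every infalling timelike geodesic, whether the centre is hidden or visible. However, no geodesic ending at the centre suffers infinite stretching. Adding a term $-F_2r^5$ to $F$, with $F_2>0$ arbitrarily small, makes $\Phi$ finite.

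**Power laws.** For $\Delta\asymp r^n$, $\Phi$ is finite exactly when $n<3$. This includes generic smooth data, for which $n=2$. The central world line is then the only strong geodesic that falls into the centre. This corrects two statements in the literature.

* Equation (14) of [10] proposes a further strong family for $n<3$, with $E\to1$ and $R\propto r^{1+2n/3}$. Such curves would have $dR/d\lambda\to0$, which fact (d) forbids.
* Section V of [12] concludes, from the growth of a combination of $R^2\rho$ and $F/R$, that the centre is generically strong along radial timelike geodesics. By Step 4, $R\asymp r^{1+2n/3}$ on these geodesics. Both quantities are $O(r^{2-2n/3})$ and tend to zero.

**Profiles beyond power laws.** For $\Delta=r^3\ln^k(1/r)$, the centre is locally visible for every $k>0$, while $\Phi$ is finite only for $k>3/2$. So for $0<k\le3/2$ the centre is both visible and strong. The customary test $\lim\tau^2\mathrm{Ric}(U,U)>0$ misses this. Along every non-comoving geodesic ending there, $\tau\le CR/w$ and $E\asymp w$, which gives

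$$\tau^2\mathrm{Ric}(U,U)\le C\rho R^2\le CF/R\to0 .$$

## IV. CONCLUSION

* The strength of the central singularity along non-comoving infalling geodesics depends only on the convergence of the integral (2). It does not depend on the geodesic or on the Szekeres dipole.
* Tidal deformation constrains the causal structure in one direction. If some observer reaches the centre without being crushed, the centre is locally visible. A covered centre is Tipler strong along every geodesic that falls into it. Visibility alone does not imply weakness.
* In LTB collapse, no geodesic with angular momentum falls into the centre. This answers the question of [12] for dust.
* Every timelike geodesic ending at a noncentral shell with $t_s'>0$ is stretched without bound. The stretching grows as $\tau^{-1/5}$ when $L_*>0$ and as $\tau^{-1/3}$ when $L_*=0$.

We have not treated noncentral shells with $t_s'=0$ in non-spherical clouds, dipoles that are unbounded at the centre, or matter with pressure.
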